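\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cT}{\mathscr T}
\newcommand{\cS}{\mathscr S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\sB}{\mathsf B}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{{\bar\imath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{The entropy function of every word in two spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

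\begin{abstract}
Barbacovi and Kim studied the entropy $h_t$ of the composition of the twists around two spherical objects, under a hypothesis on the degrees of the morphisms between them. They found its value at $t=0$, and they computed or bounded it for all $t$ when these morphisms span a space of dimension at most two.

We remove the hypothesis and compute $h_t$ for every real $t$ and every element of the group generated by the two twists. The answer is a rotation number times $t$ plus the logarithm of the spectral radius of an explicit $2\times2$ matrix, truncated at zero when the two objects do not generate the category. We prove the same formula for two multitwists, and a version with larger matrices for products in which the exponents vary from object to object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of an exact endofunctor $\Phi$ of a triangulated category, introduced in \cite{DHKK}, is a function $h_t(\Phi)$ of a real variable $t$. Its value at zero measures how fast the iterates of $\Phi$ complicate a generator. Its slopes at $\pm\infty$, the shifting numbers of \cite{FF}, measure how fast they shift it. The case of one spherical twist was treated in \cite{Ouc}, and that of the twist around a spherical functor in \cite{Kim}.

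Let $\cT$ be a proper, dg enhanced triangulated category over a field $k$, with a split-generator. Let $E_1,E_2$ be $d$-spherical objects with twists $T_1,T_2$, and put $V=\Hom^\bullet(E_2,E_1)$. Assuming $\Hom_{D^b(k)}(V,V[d])=0$, Barbacovi and Kim \cite{BK} computed $h_0(T_2T_1)$. For $\dim V\le2$ they also found the positive part of $h_t(T_2T_1)$, in some cases only for smooth $\cT$. They left open the entropy function for $\dim V\ge3$, its non-positive values in general, and whether their assumption is needed. Our first theorem settles these three points. Put
\[
\mu(t)=\Big(\sum_n\dim V^n\,e^{-nt}\Big)\Big(\sum_n\dim V^n\,e^{nt}\Big).
\]

\begin{thm}\label{thm:A}
Suppose that $E_1$ is not a shift of $E_2$, and set
\[
H(t)=\begin{cases}
(1-d)t&\dim V=0,\\
(\frac43-d)t&\dim V=1,\\[2pt]
(2-d)t+\log\dfrac{\mu(t)-2+\sqrt{\mu(t)^2-4\mu(t)}}2&\dim V\ge2.
\end{cases}
\]
For every $t\in\R$, we have $h_t(T_2T_1)=H(t)$ if $E_1\oplus E_2$ split-generates $\cT$, and $h_t(T_2T_1)=\max\{H(t),0\}$ otherwise.
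\end{thm}

If $E_1$ is a shift of $E_2$, the two twists coincide and the answer is different, see Remark \ref{rmk:equal}.

Our main theorem treats all compositions of $T_1^{\pm1}$ and $T_2^{\pm1}$. For a word $w$ in the free group on $\sigma_1,\sigma_2$, let $\Phi_w$ be its image under $\sigma_i\mapsto T_i$. Define a representation $B_t$ of the free group by
\begin{equation}\label{eq:B}
B_t(\sigma_1)=\begin{pmatrix}u&0\\ \sqrt{u\mu(t)}&1\end{pmatrix},\qquad
B_t(\sigma_2)=\begin{pmatrix}1&-\sqrt{u\mu(t)}\\0&u\end{pmatrix},\qquad u=e^{(1-d)t}.
\end{equation}
The unipotent matrix $B_0(\sigma_i)$ acts on the circle $\R/2\pi\mathbb Z$ of directions in $\R^2$. Let $\tilde\sigma_i\colon\R\to\R$ be the lift which has a fixed point. This assigns a homeomorphism $\tilde w$ to each word, and we put
\[
\rot(w)=\lim_{n\to\infty}\frac{\tilde w^n(0)}{n\pi},\qquad
H_w(t)=\rot(w)\,t+\log\rho(B_t(w)),
\]
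where $\rho$ is the spectral radius.

\begin{thm}\label{thm:B}
Suppose that $E_1$ is not a shift of $E_2$. For every word $w$ and every $t\in\R$,
\[
h_t(\Phi_w)=\begin{cases}H_w(t)&\text{if $E_1\oplus E_2$ split-generates $\cT$},\\
\max\{H_w(t),0\}&\text{otherwise}.\end{cases}
\]
If $\dim V\ge2$ and $w=\sigma_2^{n_{2l}}\sigma_1^{n_{2l-1}}\cdots\sigma_2^{n_2}\sigma_1^{n_1}$ with all $n_j\ne0$, then $\rot(w)=\frac12\sum_j\operatorname{sgn}n_j$.
\end{thm}

We prove this for two families of spherical objects, each consisting of mutually orthogonal objects. Theorem \ref{thm:multi} gives the same formula for all words in the two multitwists. Theorem \ref{thm:adm} allows the exponents to vary within each family. At $t=0$ these results are categorical counterparts of the constructions of Thurston \cite{Thu} and Penner \cite{Pen}. As a consequence of Theorem \ref{thm:B} we obtain all the shifting numbers, see Corollary \ref{cor:shift}.

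The structure of the group generated by two twists is known \cite{Kea,Vol,BKi}. Earlier computations for longer words concern particular categories. For Calabi--Yau categories of type $A_2$, Fan and Filip \cite{FF} expressed the shifting number through the Rademacher function. For $d=2$, Bapat, Becker and Licata \cite{BBL} described graded morphism spaces in type $A_2$ by the Burau representation, of which \eqref{eq:B} is a generalization. Heng \cite{Hen} computed mass growth for categorical actions of rank two Artin groups. Penner type products on tree plumbings are treated in \cite{BCJKL,BL}. On K3 surfaces, Gong, Wang and Xue \cite{GWX} computed Floer growth for certain Penner type products, and Wang \cite{Wan} computed the lower shifting number of certain positive products.

In the proof we regard $\Hom^\bullet(E_1\oplus E_2,X)$ as a representation of two opposite graded Kronecker quivers, on which the twists act by the reflection functors of \cite{BGP}. This refines the relation between $T_2T_1$ and the Serre functor of the Kronecker quiver on which \cite{BK} is based. Along a suitable word, each evaluation map that we meet is zero or surjective, so the Poincar\'e polynomials obey a linear recursion. Vanishing of such maps is also the source of the recursion in \cite{GWX}. A separate argument, Proposition \ref{prop:contract}, handles the values of $t$ at which the growth rate is negative.

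\section{Entropy and growth of morphisms}

Throughout, $\cT$ is as in the introduction, $G$ is a split-generator and $d$ is an integer. We fix $t\in\R$ and write $q=e^t$ and $u=q^{1-d}$. For a finite-dimensional graded vector space $W$ we put $p(W)=\sum_n\dim W^nq^{-n}$, so that $p(W[1])=qp(W)$. We abbreviate $p(\Hom^\bullet(X,Y))$ to $p(X,Y)$.

\begin{dfn}[\cite{DHKK}]
The \emph{complexity} $\delta_t(X,Y)$ is the infimum of $\sum_jq^{n_j}$ over all ways of writing some $Y\oplus Y'$ as an iterated extension of $X[n_1],\dots,X[n_l]$. The \emph{entropy} of $\Phi$ is $h_t(\Phi)=\lim_n\frac1n\log\delta_t(G,\Phi^nG)$.
\end{dfn}

The limit exists, and either occurrence of $G$ may be replaced by any split-generator. Entropy is invariant under conjugation, and $h_t(\Phi^n)=nh_t(\Phi)$ for $n\ge1$.

An object $E_a$ is \emph{$d$-spherical} if $\Hom^\bullet(E_a,E_a)=k[\epsilon_a]/\epsilon_a^2$ with $\deg\epsilon_a=d$, and there is a functional $\tr$ on $\Hom^d(E_a,E_a)$ for which all the pairings
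\begin{equation}\label{eq:serre}
\Hom^{d-n}(X,E_a)\times\Hom^n(E_a,X)\to k,\qquad(g,x)\mapsto\tr(gx)
\end{equation}
are perfect. If $\cT$ has a Serre functor, the last condition says that it sends $E_a$ to $E_a[d]$. We normalize $\tr\epsilon_a=1$ and put $M_a(X)=\Hom^\bullet(E_a,X)$. The twist $T_a$ is an autoequivalence with $T_aE_a\cong E_a[1-d]$, and there are exact triangles
\begin{equation}\label{eq:twist}
M_a(X)\otimes E_a\to X\to T_aX,\qquad T_a^{-1}X\to X\to M_a(X)[d]\otimes E_a.
\end{equation}
Two twists commute if the objects are orthogonal, and they satisfy the braid relation if the graded morphism space between the objects is one-dimensional. See \cite{ST}, and \cite{Vol} for arbitrary $d$.

Let $(E_a)_{a\in I}$ be a finite non-empty family of $d$-spherical objects. Let $E$ be their sum, $\cS$ the thick subcategory generated by $E$, and $\cG$ the group generated by the $T_a$. This group preserves $\cS$. We put
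\[
m(X)=\big(p(M_a(X))\big)_{a\in I}\in\R^I,\qquad|X|=p(E,X),\qquad
\eta_t(\Phi)=\limsup_{n\to\infty}\frac1n\log|\Phi^nE|.
\]

\begin{dfn}
A number $H$ \emph{computes the entropy} of $\Phi\in\cG$ if $h_t(\Phi|_\cS)=H$ and, in case $\cS\ne\cT$, also $h_t(\Phi)=\max\{H,0\}$.
\end{dfn}

\begin{rmk}\label{rmk:dual}
The $E_a$ are $d$-spherical in $\cT^{\rm op}$, where their twists are the $T_a^{-1}$. Passing from $(\cT,t)$ to $(\cT^{\rm op},-t)$ preserves complexity and entropy. It inverts $q$ and $u$, and by \eqref{eq:serre} it replaces $m(X)$ with $q^dm(X)$. We refer to this as \emph{duality}.
\end{rmk}

Call a function $\nu$ from isomorphism classes of objects to $[0,\infty)$ a \emph{size} if it is subadditive on exact triangles and satisfies $\nu(0)=0$, $\nu(X[1])=q\nu(X)$ and $\nu(X)\le\nu(X\oplus X')$. Examples are $p(Z,-)$, $\delta_t(G,-)$ and their compositions with exact functors. By the definition of complexity,
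\begin{equation}\label{eq:size}
\nu(Y)\le\delta_t(X,Y)\,\nu(X)
\end{equation}
whenever $Y$ lies in the thick subcategory generated by $X$. In particular, $\eta_t(\Phi)$ is the growth rate of $|\Phi^nF|$ for any split-generator $F$ of $\cS$. The next lemma uses the telescoping argument of \cite{Ouc,Kim}.

\begin{lem}\label{lem:sandwich}
For $\Phi\in\cG$, both $h_t(\Phi)$ and $h_t(\Phi|_\cS)$ lie between $\eta_t(\Phi)$ and $\max\{\eta_t(\Phi),0\}$. In particular, $\eta_t(\Phi)$ computes the entropy if it is non-negative.
\end{lem}

\begin{proof}
It suffices to treat $h_t(\Phi)$, as we may take $\cT=\cS$. The lower bound follows from $|\Phi^nE|\le\delta_t(G,E)\,\delta_t(G,\Phi^nG)\,|G|$.

There is a constant $C$ such that
\begin{equation}\label{eq:lip}
\nu(\Phi X)\le\nu(X)+C|X|\,\nu(E)
\end{equation}
for all $X$ and all sizes $\nu$. For $\Phi=T_a^{\pm1}$ this follows from \eqref{eq:twist}. Taking $\nu=|\cdot|$ bounds $|T_a^{\pm1}X|$ by a multiple of $|X|$, and the general case follows by induction on word length.

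Apply \eqref{eq:lip} first with $\nu=\delta_t(G,-)$ and $X=\Phi^nE$, and then with $\nu=\delta_t(G,\Phi^n-)$ and $X=G$. We get
\begin{align*}
\delta_t(G,\Phi^{n+1}E)&\le\delta_t(G,\Phi^nE)+C'|\Phi^nE|,\\
\delta_t(G,\Phi^{n+1}G)&\le\delta_t(G,\Phi^nG)+C'\delta_t(G,\Phi^nE).
\end{align*}
Summing over $n$ gives the upper bound.
\end{proof}

\begin{prop}\label{prop:contract}
Let $\Phi\in\cG$, and let $\Psi$ be either a product of twists $T_a$ or a product of their inverses. Suppose that there are a split-generator $F$ of $\cS$ and constants $C$ and $0<\theta<1$ such that
\[
|\Psi^l\Phi^nF|\le C\theta^l\,|\Phi^nF|\qquad\text{for all }l,n\ge0.
\]
Then $\eta_t(\Phi)$ computes the entropy of $\Phi$.
\end{prop}

\begin{proof}
By duality we may assume that $\Psi$ is a product of twists. By \eqref{eq:twist} and the octahedral axiom, every $X$ fits into triangles
\begin{equation}\label{eq:fibre}
Y_l\to X\to\Psi^lX,\qquad Y_l\in\cS,\qquad\delta_t(E,Y_l)\le C'\sum_{j<l}|\Psi^jX|,
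\end{equation}
with $C'$ independent of $X$ and $l$.

Suppose that $X\in\cS$ and $|\Psi^lX|\to0$. Consider the objects $Z$ such that, for each fixed $n$, the space $\Hom^n(Z,\Psi^lX)$ vanishes for large $l$. They form a thick subcategory which contains $E$, hence also $X$. So $X\to\Psi^lX$ is zero for large $l$, and $X$ is a summand of $Y_l$. Therefore
\[
\delta_t(E,X)\le C'\sum_{j\ge0}|\Psi^jX|.
\]
Taking $X=\Phi^nF$ gives $h_t(\Phi|_\cS)\le\eta_t(\Phi)$, and equality holds by Lemma \ref{lem:sandwich}. Taking $X=\Psi^lF$ gives $\delta_t(E,\Psi^lF)=O(\theta^l)$. By \eqref{eq:size}, it follows that $p(G,\Psi^lY)=O(\theta^l)$ for every $Y\in\cS$.

Now suppose that $\cS\ne\cT$, and put
\[
\nu(X)=\limsup_{l\to\infty}p(G,\Psi^lX).
\]
This is finite, because $p(G,\Psi^{l+1}X)\le p(G,\Psi^lX)+q\,p(G,\Psi^lY_1)$. Thus $\nu$ is a size which vanishes on $\cS$, and \eqref{eq:lip} shows that it is $\cG$-invariant. The map $G\to\Psi^lG$ in \eqref{eq:fibre} is non-zero, since otherwise $G$ would lie in $\cS$. Hence
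\[
1\le\nu(G)=\nu(\Phi^nG)\le\delta_t(G,\Phi^nG)\,\nu(G).
\]
So $h_t(\Phi)\ge0$, and Lemma \ref{lem:sandwich} finishes the proof.
\end{proof}

\section{Bipartite configurations and reflection functors}

\begin{dfn}
A \emph{bipartite configuration} is a family of $d$-spherical objects indexed by $I=I_1\sqcup I_2$, with $I_1,I_2$ finite and non-empty, such that:
\begin{enumerate}
\item no member is a shift of another;
\item $\Hom^\bullet(E_a,E_{a'})=0$ for distinct $a,a'$ in the same part;
\item the graph $\Gamma$ with $\dim\Hom^\bullet(E_b,E_a)$ edges between $a\in I_1$ and $b\in I_2$ is connected.
\end{enumerate}
\end{dfn}

Fix such a configuration. Let $\kappa$ be the Coxeter number of $\Gamma$ if $\Gamma$ is an ADE Dynkin diagram, and put $\kappa=\infty$ otherwise. Thus $\kappa=3$ for $A_2$, and $\kappa\ge4$ in all other cases. Write $\bi=3-i$. For $J\subset I_i$ put $T_J=\prod_{a\in J}T_a$, and let $T_i=T_{I_i}$ be the \emph{multitwist}.

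For $a,b$ in different parts put $V_{ba}=\Hom^\bullet(E_b,E_a)$. A homogeneous endomorphism of $E_a$ outside $k\epsilon_a$ is invertible, so it cannot factor through a shift of $E_b$. Hence
\[
vv'=\langle v,v'\rangle\,\epsilon_a\qquad(v\in V_{ba},\ v'\in V_{ab})
\]
for a pairing $\langle\,,\rangle$, which is perfect by \eqref{eq:serre}. An object is \emph{reachable} if it is a shift of $\Phi E_c$ for some $\Phi\in\cG$ and $c\in I$. Reachable objects are indecomposable.

\begin{lem}\label{lem:socle}
Let $a\in I_i$, and let $X$ be reachable and not a shift of $E_a$. Then every composite of graded morphisms $E_{a'}\to E_b\to E_a\to X$ with $a'\in I_i$ and $b\in I_\bi$ is zero.
\end{lem}

\begin{proof}
It suffices to show that $x\epsilon_a=0$ for homogeneous $x\in M_a(X)$. Otherwise \eqref{eq:serre} gives a homogeneous $g$ with $gx\epsilon_a\ne0$. Then $gx$ is invertible, so a shift of $E_a$ is a summand of $X$.
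\end{proof}

\subsection{An exact sequence}

Let $Q_i$ be the quiver obtained by orienting $\Gamma$ from $I_i$ to $I_\bi$. A graded representation $N$ of $Q_i$ consists of finite-dimensional graded spaces $N_c$, $c\in I$, and structure maps of degree zero
\[
\alpha_b\colon\bigoplus_{a\in I_i}N_a\otimes V_{ba}\to N_b,\qquad b\in I_\bi.
\]
It is \emph{semisimple} if all the $\alpha_b$ vanish, and we call it \emph{spanned} if they are all onto. Its \emph{reflection} $\Sigma N$ is the graded representation of $Q_\bi$ with
\[
(\Sigma N)_a=N_a[1-d],\qquad(\Sigma N)_b=(\ker\alpha_b)[1],
\]
on which $v'\in V_{ab}$ acts by contracting the component in $N_a\otimes V_{ba}$ with $\langle-,v'\rangle$. Notice that no non-zero element of $(\Sigma N)_b$ is killed by all the arrows.

Without the grading, $\Sigma$ is the reflection functor at all the sinks. Let $\cI_n$ be the class of representations which, as ungraded representations, have the form $\Sigma^nN$ with $N$ supported on the sources. Finite sums of members of these classes are called \emph{preinjective}. We use the following classical facts, see \cite{BGP}, \cite[Chapters VII, VIII]{ASS} and, for the role of $\kappa$, \cite[V, \S6]{Bou}.
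\begin{enumerate}
\item[(R1)] The members of $\cI_n$ are spanned for $n\le\kappa-2$.
\item[(R2)] If $\kappa=\infty$, preinjective representations are closed under quotients and extensions.
\item[(R3)] If $\kappa<\infty$, every indecomposable representation lies in one of $\cI_0,\dots,\cI_{\kappa-1}$. There is an involution $c\mapsto c^*$ of $I$ such that $\Sigma^{\kappa-1}$ sends the simple representation at a source $c$ to the simple representation at the sink $c^*$.
\end{enumerate}

For $X\in\cT$, composition makes the spaces $M_c(X)$ into a graded representation $K_i(X)$ of $Q_i$. For $J\subset I_i$, let $K_i^J(X)$ be obtained from $K_i(X)$ by replacing the spaces at $I_i\setminus J$ with zero.

\begin{lem}\label{lem:reflect}
Let $J\subset I_i$ and $Y=T_JX$. The map $\iota\colon X\to Y$ induces an exact sequence of graded representations
\[
K_\bi(X)\xrightarrow{\ \iota\ }K_\bi(Y)\to\Sigma K_i^J(X)\to0.
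\]
The map $\iota$ is zero at $a\in J$ and bijective at $a\in I_i\setminus J$. Its kernel at $b\in I_\bi$ is the image of the structure map $\alpha_b$ of $K_i^J(X)$. For $J=I_i$ we have
\begin{equation}\label{eq:full}
K_\bi(T_iX)\cong\Sigma K_i(X)\oplus\coker\alpha,
\end{equation}
where $\coker\alpha\in\cI_0$ has the space $\coker\alpha_b$ at $b$.
\end{lem}

\begin{proof}
By orthogonality there is a triangle
\[
\bigoplus_{a\in J}M_a(X)\otimes E_a\to X\xrightarrow{\ \iota\ }Y\xrightarrow{\ \pi\ }\bigoplus_{a\in J}M_a(X)\otimes E_a[1].
\]
Its long exact sequences give the assertions at $I_\bi$ and at $I_i\setminus J$. For $a\in J$, evaluation $M_a(X)\otimes\Hom^\bullet(E_a,E_a)\to M_a(X)$ is bijective on $M_a(X)\otimes\mathrm{id}$. So $\iota$ is zero at $a$, and $\pi$ followed by taking the coefficient of $\epsilon_a$ is an isomorphism $M_a(Y)\cong M_a(X)[1-d]$. These maps respect the arrows, because $\pi$ commutes with precomposition and $vv'=\langle v,v'\rangle\epsilon_a$. If $J=I_i$, the image of $\iota$ is supported on the sources of $Q_\bi$, so any choice of graded complements splits it off.
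\end{proof}

\begin{lem}\label{lem:dynkin}
If $\kappa<\infty$, then $m((T_2T_1)^\kappa X)=q^{\kappa(2-d)-2}\,m(X)$ for all $X\in\cT$. Moreover, $\eta_t(\Phi)$ computes the entropy of every $\Phi\in\cG$.
\end{lem}

\begin{proof}
Shifting the $E_c$ does not affect the assertion. As $\Gamma$ is a tree, we may thus assume that $V_{ba}$ lies in degree zero for $a\in I_1$. Then $K_1(X)$ is a sum of indecomposables, each lying in a single degree. Apply the operation \eqref{eq:full} to one of them $2\kappa$ times. By (R1) and (R3), it runs twice through the cycle of classes $\cI_0,\dots,\cI_{\kappa-1}$ and returns to its original dimension vector. Each pair of applications of $\Sigma$ shifts degrees by $[2-d]$. On the two passages from $\cI_{\kappa-1}$ to $\cI_0$, a cokernel occurs in place of a kernel shifted by $[1]$. So the total shift is $[\kappa(2-d)-2]$.

This integer is non-zero, as $\kappa\ge3$. For $t\ne0$, Proposition \ref{prop:contract} therefore applies with one of $\Psi=(T_2T_1)^{\pm\kappa}$. For $t=0$ we have $|\Phi^nE|\ge1$, and Lemma \ref{lem:sandwich} applies.
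\end{proof}

\subsection{Objects of type 1 and 2}

\begin{dfn}
A reachable object $X$ has \emph{type $i$} if $K_i(X)$ is semisimple. When $\Gamma=A_2$, we also require that both spaces $M_c(X)$ be non-zero, of total dimension at least $3$.
\end{dfn}

No shift of an $E_c$ has type $1$ or $2$, because $c$ has a neighbour. By \eqref{eq:serre}, $K_i(X)$ is semisimple if and only if $\tr(gxv)=0$ for all composable
\[
E_b\xrightarrow{v}E_a\xrightarrow{x}X\xrightarrow{g}E_b,\qquad a\in I_i,\ b\in I_\bi.
\]
By \eqref{eq:serre} again, this says that all the composites $gx$ vanish. Hence \emph{duality exchanges the two types}.

\begin{lem}\label{lem:straight}
If $X$ has type $i$ and $\emptyset\ne J\subset I_i$, then $Y=T_JX$ has type $i$.
\end{lem}

\begin{proof}
For $a\in I_i\setminus J$, the arrows of $K_i(Y)$ starting at $a$ vanish, because $\iota$ is onto at $a$. Since $K_i^J(X)$ is semisimple, $N=\Sigma K_i^J(X)$ lies in $\cI_1$ and is spanned. So for $a\in J$ the space $M_a(Y)$ is generated by composites $E_a\to E_b\to Y$ with $b\in I_\bi$. By Lemma \ref{lem:socle}, $K_i(Y)$ is semisimple provided that $Y$ is not a shift of any $E_b$ with $b\in I_\bi$.

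If $\Gamma=A_2$, the dimensions $(x,y)$ of $(M_a(X),M_b(X))$ become $(x,x+y)$. Their sum is at least $4$, whereas it is $3$ for $E_b$. This proves the lemma for $A_2$.

In general, suppose that $Y$ is a shift of $E_b$. In $K_i(E_b)$, every neighbour of $b$ is the start of a non-zero arrow, so all the neighbours of $b$ lie in $J$. By Lemma \ref{lem:reflect}, the space $\bigoplus_{b'\in I_\bi}M_{b'}(Y)$, with basis $\mathrm{id},\epsilon_b$, maps onto $\bigoplus_{b'\in I_\bi}N_{b'}$. The element $\epsilon_b$ is killed by all the arrows, by \eqref{eq:serre} and $\epsilon_b^2=0$, so it maps to zero. Therefore
\[
1\ge\sum_{b'\in I_\bi}\dim N_{b'}=\sum_{a\in I_i}\dim V_{ab}\sum_{b'\in I_\bi}\dim V_{b'a}.
\]
Since $\Gamma$ is connected, this forces $\Gamma=A_2$.
\end{proof}

\begin{lem}\label{lem:turn}
If $X$ has type $\bi$ and $K_i(X)$ is spanned, then $K_\bi(T_iX)\cong\Sigma K_i(X)$, and $K_i(T_iX)$ is semisimple.
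\end{lem}

\begin{proof}
The isomorphism is \eqref{eq:full}. Let $a\in I_i$. The object $Y=T_iX$ is not a shift of $E_a$, because $X$ is not. For $y\in M_a(Y)$ and $v\in V_{ba}$, Lemma \ref{lem:socle} shows that $yv\in(\Sigma K_i(X))_b$ is killed by all the arrows. Hence $yv=0$.
\end{proof}

\begin{lem}\label{lem:generator}
The split-generator $F_i=T_i^2T_\bi^{-2}E$ of $\cS$ is a sum of objects of type $i$.
\end{lem}

\begin{proof}
It suffices to show that $T_i^2E_b$ has type $i$ for $b\in I_\bi$. Indeed, duality then shows that $T_\bi^{-2}E_a$ has type $i$ for $a\in I_i$, and Lemma \ref{lem:straight} applies to it.

Put $Y_l=T_i^lE_b$ for $l\ge1$. We claim that if the canonical map $E_b\to Y_l$ is non-zero, then $Y_l$ is not a shift of any $E_{b'}$ with $b'\in I_\bi$. The map is not invertible, since it kills $M_a(E_b)$ for a neighbour $a$ of $b$. So the only possibility would be $Y_l\cong E_b[d]$. Comparing the spaces $M_a$ would give $d=l(1-d)$, which has no integer solution $d$. This proves the claim. It applies to $Y_1$, because the image of $\alpha_b$ in $K_i(E_b)$ is $k\epsilon_b$ and does not contain $\mathrm{id}$.

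The representation $K_i(E_b)$ is the sum of the simple representation $k\,\mathrm{id}$ at the sink $b$ and a member of $\cI_1$. By \eqref{eq:full}, $K_\bi(Y_1)$ is a sum of members of $\cI_2$ and $\cI_0$. If $\kappa\ge4$, it is therefore spanned. Then $Y_1$ has type $i$ by Lemma \ref{lem:socle}, and so does $Y_2$ by Lemma \ref{lem:straight}.

If $\Gamma=A_2$, then $M_b(Y_1)$ is one-dimensional in degree $0$, while $M_a(Y_1)\otimes V_{ba}$ lies in degree $2d-1$. So $K_i(Y_1)$ is semisimple. Thus $M_b(Y_1)\to M_b(Y_2)$ is injective, and the claim applies to $Y_2$. The first paragraph of the proof of Lemma \ref{lem:straight} now shows that $K_i(Y_2)$ is semisimple. Its dimension vector is $(1,2)$.
\end{proof}

\subsection{Admissible sequences}

A \emph{step} is a symbol $T_J^{\pm1}$, where $J$ is a non-empty subset of some $I_j$. It is \emph{full} if $J=I_j$. The positive step $T_J$ has \emph{type} $j$, and the negative step $T_J^{-1}$ has type $3-j$. We list sequences of steps in the order in which they are applied. A step is a \emph{turn} if its type differs from that of the preceding step. All other steps, including the first, are \emph{straight}.

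\begin{dfn}
A \emph{block} is a run of consecutive steps of the same sign which begins with a full straight step and all of whose turns are full. If $\kappa<\infty$, we also require that it have at most $\kappa-1$ steps, and that all of them but the first be turns. A finite sequence is \emph{admissible} if it can be cut into blocks and single straight steps.
\end{dfn}

Let $P$ be the $I\times I$ matrix with $P_{ba}=p(V_{ba})$ for $a,b$ in different parts, and zero otherwise. Let $(e_a)$ be the standard basis of $\R^I$. Define invertible matrices by
\[
A(T_J)e_a=ue_a+qPe_a,\qquad A(T_J^{-1})e_a=u^{-1}(e_a+Pe_a)\qquad(a\in J),
\]
with all other basis vectors fixed. Let $Z_i$ multiply the coordinates in $I_i$ by $-q$ and fix the others. The \emph{matrix} of a straight step $s$ is $A(s)$. The matrix of a turn $T_i^{\pm1}$ is $A(T_i^{\pm1})Z_\bi^{\pm1}$. Duality replaces $(q,u,P)$ with $(q^{-1},u^{-1},q^dP)$, so it exchanges the formulas for positive and negative steps.

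\begin{prop}\label{prop:linear}
Let $s_0,\dots,s_n$ be admissible, with matrices $A_0,\dots,A_n$, and let $X$ have the type of $s_0$. Then $s_n\cdots s_0X$ has the type of $s_n$, and
\[
m(s_n\cdots s_0X)=A_n\cdots A_0\,m(X).
\]
Moreover, the entries of $A_n\cdots A_0$ are non-negative.
\end{prop}

\begin{proof}
It suffices to treat a single straight step or a single block, and by duality we may take it to be positive. For a straight step everything follows from Lemmas \ref{lem:reflect} and \ref{lem:straight}.

Consider a block. Write $Y$ for the current object and $i$ for the type of the last step applied. After the first step, $K_\bi(Y)$ is a sum of members of $\cI_1$ and $\cI_0$, by \eqref{eq:full}. We show by induction that $Y$ has type $i$ and that $K_\bi(Y)$ is spanned before each turn. The formula for $m$ at a turn then follows from Lemma \ref{lem:turn} and the definition of $\Sigma$.

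If $\kappa=\infty$, the representation $K_\bi(Y)$ stays preinjective, hence spanned. Indeed, a turn applies $\Sigma$ to it. A straight step replaces it with an extension of a member of $\cI_1$ by one of its quotients, and (R2) applies. The type is given by Lemmas \ref{lem:straight} and \ref{lem:turn}.

If $\kappa<\infty$, then after $l$ steps $K_\bi(Y)$ is a sum of members of $\cI_l$ and $\cI_{l-1}$. A further step occurs only if $l\le\kappa-2$, so (R1) and Lemma \ref{lem:turn} apply. For $A_2$, a block of length two changes the dimensions by $(x,y)\mapsto(x,x+y)\mapsto(y,x+y)$, which preserves the extra condition in the definition of type.

To prove non-negativity, follow a basis vector through the block. The first matrix sends it to the vector $p(N)=(p(N_c))_{c\in I}$ of a graded representation $N$ in $\cI_0$ or $\cI_1$. A turn sends $p(N)$ to $p(\Sigma N)$ when $N$ is spanned. A straight step $T_J$ sends $p(N)$ to $p(N/N_J\oplus\Sigma N_J)$. Here $N_J$ is the subrepresentation consisting of the spaces at the sinks in $J$, and it is regarded as a representation of the opposite quiver when we form $\Sigma N_J\in\cI_1$. As above, the representations which occur are spanned before each turn. So all the resulting vectors are non-negative.
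\end{proof}

The matrix $P$ is non-negative and irreducible. Let $\lambda=\rho(P)$, and choose a positive row vector $\xi$ with $\xi P=\lambda\xi$. Define
\[
f=(f_1,f_2)\colon\R^I\to\R^2,\qquad f_i(x)=\sum_{a\in I_i}\xi_ax_a.
\]
Then $(f_1+f_2)(m(X))$ is bounded above and below by positive multiples of $|X|$.

\begin{lem}\label{lem:dichotomy}
Suppose that $\kappa=\infty$.
\begin{enumerate}
\item If $\lambda\ge u+q^{-1}$, then in Proposition \ref{prop:linear} the value of $(f_1+f_2)\circ m$ does not decrease along the sequence.
\item If $\lambda<u+q^{-1}$, then for one of $\Psi=(T_\bi T_i)^{\pm1}$ there are $C$ and $0<\theta<1$ such that $|\Psi^lX|\le C\theta^l|X|$ for all $l\ge0$ and all $X$ of type $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Both hypotheses are invariant under duality. A positive straight step $T_J$ of type $i$ has the effect
\[
(f_i,f_\bi)\mapsto\big(f_i+(u-1)\phi,\ f_\bi+q\lambda\phi\big),\qquad\phi=\sum_{a\in J}\xi_am_a\ge0.
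\]
A positive turn from type $i$ to type $\bi$ gives the new values
\begin{equation}\label{eq:turn}
f'_\bi=uf_\bi,\qquad f_i'=q\lambda f_\bi-qf_i.
\end{equation}

(1) It suffices to treat positive straight steps and positive blocks. We have $q\lambda\ge1+qu$. Put $g=uf_\bi-f_i$, where $i$ is the current type. A straight step does not decrease $f_1+f_2$, and it increases $g$ by at least $\phi$. For a full straight step $\phi=f_i$, so $g\ge0$ after the first step of a block. If $g\ge0$ before a turn, then $f'_\bi\ge f_i$ and $f'_i\ge f_\bi+qg\ge f_\bi$. Thus the sum does not decrease, and the new value $u(f_i'-f_\bi)$ of $g$ is non-negative.

(2) The sequences $T_i,T_\bi,T_i,\dots$ are blocks. After the first step, they iterate the map $(x,y)\mapsto(uy,q\lambda y-qx)$ given by \eqref{eq:turn}. Its characteristic polynomial is $z^2-q\lambda z+qu$, with $0<q\lambda<1+qu$. If $qu<1$, both roots have modulus less than one, and $\Psi=T_\bi T_i$ works. The case $qu>1$ is dual. If $qu=1$, the map is conjugate to a non-trivial rotation, so no non-zero orbit stays in the first quadrant. This contradicts Proposition \ref{prop:linear}.
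\end{proof}

\section{Compositions of spherical twists}

We keep the bipartite configuration of the previous section. Let $w=s_L\cdots s_1$ be a non-empty word in steps, and let $s_0$ be the full step with the sign and type of $s_L$. We call $w$ \emph{admissible} if, for every $n$, the sequence consisting of $s_0$ followed by $n$ copies of $s_1,\dots,s_L$ is admissible. Counting in one copy, put
\[
r(w)=\tfrac12\big(\#\{\text{positive turns}\}-\#\{\text{negative turns}\}\big).
\]

\begin{ex}\label{ex:adm}
The following words are admissible.
\begin{enumerate}
\item[(a)] For any $\Gamma$, a word whose steps all have the same type. These are the words in Penner's construction, and $r(w)=0$.
\item[(b)] For $\kappa=\infty$, a product $y_{2l}\cdots y_1$ with $y_j=\prod_aT_a^{n_{ja}}$. Here $a$ runs over $I_1$ for odd $j$ and over $I_2$ for even $j$, and for each $j$ the exponents $n_{ja}$ are non-zero with a common sign $\varepsilon_j$. To see this, write $y_j$ as a full step followed by steps of the same sign and type, and cut at the changes of sign. A turn occurs exactly where two consecutive factors have the same sign, so $r(w)=\frac12\sum_j\varepsilon_j$.
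\item[(c)] For $\kappa<\infty$, a positive word in $T_1,T_2$ none of whose powers contains an alternating subword of length $\kappa$. Here we cut into maximal alternating runs.
\end{enumerate}
\end{ex}

Define a matrix $\sB_t(T_a)$ which fixes $e_c$ for $c\ne a$ and satisfies
\[
\sB_t(T_a)e_a=\begin{cases}ue_a+qPe_a&a\in I_1,\\ ue_a-Pe_a&a\in I_2.\end{cases}
\]
Matrices from the same part commute. We extend $\sB_t$ multiplicatively to words.

\begin{thm}\label{thm:adm}
Let $w$ be admissible. For every $t\in\R$, the number $r(w)t+\log\rho(\sB_t(w))$ computes the entropy of the autoequivalence $\Phi$ defined by $w$.
\end{thm}

\begin{proof}
Put $D_1=1$ and $D_2=Z_1$. The definitions give $A(s)=D_i\sB_t(s)D_i^{-1}$ for a step $s$ of type $i$. Since $Z_1Z_2=-q$, the matrix of a step $s$ of type $i$ which follows a step of type $j$ is
\begin{equation}\label{eq:conj}
\gamma\,D_i\,\sB_t(s)\,D_j^{-1},\qquad
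\gamma=\begin{cases}-q&\text{for a positive turn of type 1},\\
-q^{-1}&\text{for a negative turn of type 2},\\1&\text{otherwise}.\end{cases}
\end{equation}
One copy of $w$ has equally many turns of the two types. So $r(w)$ is the number of positive turns of type 1 minus the number of negative turns of type 2. If $i$ is the type of $s_0$, it follows that
\[
A:=A_L\cdots A_1=(-q)^{r(w)}D_i\,\sB_t(w)\,D_i^{-1}.
\]

Let $F=s_0F_i$, with $F_i$ as in Lemma \ref{lem:generator}. By Proposition \ref{prop:linear}, $\Phi^nF$ is a sum of objects of type $i$, and $m(\Phi^nF)=A^nA_0\,m(F_i)$. The matrix $A^nA_0$ is non-negative. Every coordinate of $m(F_i)$ is positive, because $F_i$ generates $\cS$. Hence $|\Phi^nF|$ is bounded above and below by positive multiples of $\|A^nA_0\|$. As $A_0$ is invertible,
\[
\eta_t(\Phi)=\log\rho(A)=r(w)t+\log\rho(\sB_t(w)).
\]

If $\kappa<\infty$, we conclude by Lemma \ref{lem:dynkin}. Otherwise we use Lemma \ref{lem:dichotomy}. In its first case $\eta_t(\Phi)\ge0$, and Lemma \ref{lem:sandwich} applies. In its second case Proposition \ref{prop:contract} applies.
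\end{proof}

We now turn to arbitrary words in the two multitwists. Let $R(t)$ be the matrix $(p(V_{ba}))_{b\in I_2,a\in I_1}$, and put
\[
\mu(t)=\rho\big(R(t)R(-t)^{\mathsf T}\big).
\]
For two objects, this is the function in the introduction. Define $B_t$, $\rot$ and $H_w$ as we did there. The lifts $\tilde\sigma_i$ commute with translation by $\pi$ and move each point by less than $\pi$. By the standard properties of translation numbers \cite{Ghy}, $\rot$ is a homogeneous quasimorphism, and in particular it is invariant under conjugation.

\begin{thm}\label{thm:multi}
Let $T_1,T_2$ be the multitwists of a bipartite configuration. For every word $w$ in $\sigma_1^{\pm1},\sigma_2^{\pm1}$ and every $t\in\R$, the number $H_w(t)$ computes the entropy of $\Phi_w$.
\end{thm}

\begin{proof}
The empty word is covered by Lemma \ref{lem:sandwich}. Suppose next that $w$ is admissible when its letters are regarded as full steps. We compare $H_w(t)$ with the formula of Theorem \ref{thm:adm}.

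The surjection $f$ intertwines $\sB_t(T_1)$ and $\sB_t(T_2)$ with
\[
\begin{pmatrix}u&0\\q\lambda&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&-\lambda\\0&u\end{pmatrix}.
\]
By \eqref{eq:serre}, the non-zero blocks of $P$ are $R(t)$ and $q^{-d}R(-t)^{\mathsf T}$, so $q\lambda^2=u\mu(t)$. Thus conjugation by $\operatorname{diag}(1,q^{-1/2})$ turns these two matrices into \eqref{eq:B}. The matrices $Z_i$, $A_0$ and $A$ also descend through $f$. Since $A^nA_0$ is non-negative, its norm is comparable to that of $fA^nA_0$. So $A$ has the same spectral radius as the map it induces on $\R^2$. Hence $\rho(\sB_t(w))=\rho(B_t(w))$.

To compare $r$ with $\rot$, take $t=0$ and a positive vector $x\in\R^I$. The vectors $fA_n\cdots A_0x$ are non-zero and lie in the closed first quadrant, and $D_2$ induces $\operatorname{diag}(-1,1)$. By \eqref{eq:conj}, the successive images of $fD_i^{-1}A_0x$ under $B_0(s_1),B_0(s_2),\dots$ therefore lie in prescribed closed quadrants. The quadrant is unchanged by a straight step, advances once anticlockwise at a positive turn, and moves back once at a negative turn. The lifted angles follow the same rule, since each letter moves them by less than $\pi$. Each copy of $w$ thus advances by $2r(w)$ quadrants, and $\rot(w)=r(w)$. This proves the theorem for admissible words.

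If $\kappa=\infty$, every non-trivial element of the free group is conjugate to a word as in Example \ref{ex:adm}(a) or (b), so we are done.

Suppose that $\kappa<\infty$. We first check that everything factors through the group with the relation
\begin{equation}\label{eq:artin}
\Delta:=\underbrace{\sigma_1\sigma_2\sigma_1\cdots}_{\kappa}=\underbrace{\sigma_2\sigma_1\sigma_2\cdots}_{\kappa}.
\end{equation}
Replace $\sigma_i$ with the product of the simple reflections in $I_i$. Then both sides become reduced expressions of the longest element of the Weyl group of $\Gamma$ \cite[V, \S6, Exercise 2]{Bou}. Since the $T_a$ satisfy the braid relations of $\Gamma$, the multitwists satisfy \eqref{eq:artin}.

Shifting the $E_c$ conjugates $P$ by a diagonal matrix, so $\mu(t)=4\cos^2(\pi/\kappa)$ for all $t$. Hence the matrices $-B_t(\sigma_i)$ define the reflection representation of the dihedral Hecke algebra with parameter $-u$ \cite[\S8.3]{GP}, and they satisfy \eqref{eq:artin}. The lifts of the two sides of \eqref{eq:artin} then differ by a translation. They are also conjugate, because translation by $\pi/2$ exchanges $\tilde\sigma_1$ and $\tilde\sigma_2$. So they have the same translation number and are equal.

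The element $\Delta^2=(\sigma_2\sigma_1)^\kappa$ is central. The matrix $B_t(\sigma_2\sigma_1)$ has determinant $u^2$ and trace $-2u\cos(2\pi/\kappa)$, so it is conjugate to $u$ times a rotation by $\pi-2\pi/\kappa$. Also $\tilde\sigma_2\tilde\sigma_1(0)\in(0,\pi)$. Therefore $B_t(\Delta^2)=\pm u^\kappa$, and the lift of $\Delta^2$ is translation by $(\kappa-2)\pi$. We obtain
\[
H_{\Delta^2w}(t)=H_w(t)+(\kappa(2-d)-2)\,t.
\]
By Lemma \ref{lem:dynkin}, $\eta_t(\Phi_w)=h_t(\Phi_w|_\cS)$ obeys the same rule and computes the entropy. Both functions of $w$ are invariant under conjugation and homogeneous for positive powers. It remains to show that some positive power of $w$ is conjugate to $\Delta^{2j}y$, with $j\in\mathbb Z$ and with $y$ empty or as in Example \ref{ex:adm}(c).

Conjugation by $\Delta$ permutes the generators, and $\Delta\sigma_i^{-1}$ is a positive word. So every element has the form $\Delta^jx$ with $x$ a positive word. Choose such an expression for a conjugate of $w$, with the length $\ell$ of $x$ minimal. If $\ell=0$ we are done. Otherwise, let $x'$ be obtained by conjugating each letter of $x$ by $\Delta^j$, so that $w^2$ is conjugate to $\Delta^{2j}x'x$. If $x'x$ is as in Example \ref{ex:adm}(c), we are again done.

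Suppose instead that $\cdots x'xx'x\cdots$ has an alternating subword of length $\kappa$. For every subword $z$ of length $\ell$, the element $\Delta^jz$ is conjugate to $w$. By minimality, $z$ contains no alternating subword of length $\kappa$. Hence $\kappa>\ell$. Whether two neighbouring letters differ depends only on their position modulo $\ell$, so the entire infinite word alternates. Then $(x'x)^\kappa$ is a power of $\Delta^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
If $V\ne0$, the two objects form a bipartite configuration, with $\kappa=3$ for $\dim V=1$ and $\kappa=\infty$ otherwise. Theorem \ref{thm:B} follows from Theorem \ref{thm:multi}, the equality $\rot=r$ in its proof, and Example \ref{ex:adm}(b).

If $V=0$, then $\Phi_wE_i\cong E_i[n_i(1-d)]$, where $n_i$ is the exponent sum of $\sigma_i$ in $w$. Moreover, $B_t(w)=\operatorname{diag}(u^{n_1},u^{n_2})$ and $\rot(w)=0$, so $\eta_t(\Phi_w)=H_w(t)$. If $u=1$, Lemma \ref{lem:sandwich} applies. If $u\ne1$, Proposition \ref{prop:contract} applies with one of $\Psi=(T_2T_1)^{\pm1}$.

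Finally, $B_t(\sigma_2\sigma_1)$ has determinant $u^2$ and trace $u(2-\mu(t))$. For $\dim V=0,1$ its spectral radius is $u$, and $\rot(\sigma_2\sigma_1)$ equals $0$ and $1/3$ respectively. For $\dim V\ge2$ we have $\rot(\sigma_2\sigma_1)=1$, and $\mu(t)\ge(\dim V)^2\ge4$ by the Cauchy--Schwarz inequality. This gives Theorem \ref{thm:A}.
\end{proof}

\begin{rmk}\label{rmk:equal}
If $E_1$ is a shift of $E_2$, then $\Phi_w\cong T_1^n$, where $n$ is the exponent sum of $w$. The argument used for $V=0$ shows that $n(1-d)t$ computes its entropy. For $d\ge1$ and $t>0$ this gives $h_t(T_2T_1)\le0$, whereas the formula in Theorem \ref{thm:A} would give $2t$. So this case has to be excluded from that formula.
\end{rmk}

\section{Shifting numbers and examples}

Let $E_1,E_2$ be as in Theorem \ref{thm:B}, and let $e(w)$ be the exponent sum of $w$. Put
\[
\tau(w)=\rot(w)+\frac{1-d}2\,e(w),\qquad\chi_w(t)=u^{-e(w)/2}\tr B_t(w).
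\]
Recall that the shifting numbers are $\tau^\pm(\Phi)=\lim_{t\to\pm\infty}h_t(\Phi)/t$.

\begin{cor}\label{cor:shift}
The function $\chi_w$ is an even function of $t$ and a Laurent polynomial in $e^{t/2}$, and
\[
h_t(\Phi_w|_\cS)=\tau(w)\,t+\arccosh\max\{1,|\chi_w(t)|/2\}.
\]
Let $c(w)$ be the largest $c$ for which $e^{ct}$ occurs in $\chi_w$, with $c(w)=0$ if $\chi_w=0$. Then $\tau^\pm(\Phi_w|_\cS)=\tau(w)\pm c(w)$. In particular, the average of these two numbers is the homogeneous quasimorphism $\tau$. If $\cS\ne\cT$, then
\[
\tau^+(\Phi_w)=\max\{\tau(w)+c(w),0\},\qquad\tau^-(\Phi_w)=\min\{\tau(w)-c(w),0\}.
\]
\end{cor}

\begin{proof}
The matrices $u^{-1/2}B_t(\sigma_i)$ lie in $\mathrm{SL}_2(\R)$. Both have trace $u^{1/2}+u^{-1/2}$, and their product has trace $2-\mu(t)$. By Fricke's trace identities, $\chi_w$ is a polynomial in these two even functions. A matrix in $\mathrm{SL}_2(\R)$ with trace $\chi$ has logarithmic spectral radius $\arccosh\max\{1,|\chi|/2\}$. The assertions now follow from Theorem \ref{thm:B}, applied to $\cS$ and to $\cT$.
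\end{proof}

For Calabi--Yau categories of type $A_2$, the quasimorphism property is due to \cite{FF}.

\begin{ex}
For $w=\sigma_2^{-1}\sigma_1$ we have $\tau(w)=0$ and $\chi_w=u+u^{-1}+\mu(t)$. Hence, in every $\cT$,
\[
h_t(T_2^{-1}T_1)=\arccosh\Big(\cosh\big((d-1)t\big)+\frac{\mu(t)}2\Big).
\]
\end{ex}

\begin{ex}
Let $X\subset\mathbb P^2\times\mathbb P^2$ be a smooth complex hypersurface of bidegree $(3,3)$. Take $E_1=\mathcal O_X(3,0)$ and $E_2=\mathcal O_X$, so that $d=3$ and $V=k^{10}\oplus k[-1]$. The functor $T_2T_1$ is the three-dimensional counterexample to the Kikuta--Takahashi conjecture found in \cite{BK}. Here $\mu(t)=101+20\cosh t$, and $H(t)$ is positive for all $t$. Theorem \ref{thm:A} gives its whole entropy function:
\[
h_t(T_2T_1)=-t+\arccosh\Big(\frac{99}2+10\cosh t\Big).
\]
This function is strictly convex, with $\tau^+=0$ and $\tau^-=-2$.
\end{ex}

\end{document}
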